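\documentclass[aps,onecolumn,notitlepage,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Var}{Var}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Optimal multiparameter critical metrology by time-resolved readout of impurity probes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Impurity spins give local access to a quantum critical system, but their reduced state holds little of the information that the system contains. Near the critical point of the two-impurity Kondo (2IK) model, the best known quantum signal-to-noise ratio (QSNR) for the inter-impurity coupling $K$ grows only as $\ln^2(T_K/T)$, where $T_K$ is the Kondo temperature. Without a control field, it vanishes if the temperature $T$ is also unknown. Here we show that both limitations disappear when the same probe observable is read out over a time of order $1/T$. Within the scaling theory of the critical point, we determine exactly how much of the equilibrium quantum Fisher information (QFI) for $K$ can be extracted through the impurities, throughout the critical crossover. At criticality this is one half of the QFI of the entire system, leads included, and the QSNR diverges as $T_K/T$. We construct a readout that attains the limit, in which ancilla qubits capture the emergent Majorana fermions. One qubit suffices at the critical point. A second qubit measures $T$ in the same run, with a signal-to-noise ratio that stays finite as $T\to0$. Ignorance of $T$ then costs no precision in $K$, and no symmetry-breaking field is needed.
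\end{abstract}
\maketitle

\section{Introduction}

A many-body system close to a quantum phase transition responds strongly to small changes of its parameters, and this response can be used for sensing~\cite{review,tutorial}. The usual measure of the gain is the quantum Fisher information (QFI) of the whole system, whose divergence is fixed by critical exponents~\cite{venuti}. An experiment, however, typically addresses a few local degrees of freedom, at a temperature that is neither zero nor precisely known. Two questions follow. (i) How much of the critical QFI can be extracted through a local probe? (ii) How much of that survives when the temperature must be estimated as well?

Mihailescu, Bayat, Campbell and Mitchell~\cite{source} proposed the two-impurity Kondo (2IK) model~\cite{jones,alj} as a setting for such questions, and computed the QFI of the reduced state of the two impurities. They found that the quantum signal-to-noise ratio (QSNR) for the coupling $K$ diverges at criticality as $\ln^2T$, while the QSNR for the temperature $T$ is strongly suppressed. If both parameters are unknown, the QFI matrix is singular and both QSNRs vanish. A known magnetic field lifts the singularity. They demonstrated this for impurities decoupled from the leads, and left the critical regime open.

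Later work has analyzed nuisance parameters~\cite{uncertain} and singular QFI matrices~\cite{symmetries} in general, and has expressed the global QFI of quantum dots through dynamical susceptibilities~\cite{nano}. In the 2IK model itself, the QFI of local generators has been studied as an entanglement witness~\cite{millis}. Global fidelities of impurity models had been obtained earlier, both numerically~\cite{wang} and from integrability~\cite{lukyanov}. To our knowledge, no measurement on the 2IK probe has been shown to exceed the logarithm of Ref.~\cite{source}.

In this work we answer both questions exactly, in the same universal regime as Ref.~\cite{source}. We keep the probe and the probe observable, but couple the latter to ancilla qubits with shaped pulses. Causality bounds the equilibrium information about $K$ available to any apparatus attached to the impurities. We evaluate this bound and show that it can be reached with $T$ unknown. At the critical coupling $K_c$, the optimal multiparameter signal-to-noise ratio per equilibrium preparation is
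\begin{equation}\label{eq:main}
\mathcal R_{MP}(K,K)=\frac{14\,\zeta(3)}{\pi^2}\,\frac{c\,K_c^2}{T\,T_K}\;,
\end{equation}
where $T_K$ is the Kondo temperature and $c$ is the constant in the crossover scale $T^*=c(K-K_c)^2/T_K$. This is half of what the best measurement on impurities and leads together could achieve with $T$ known.

Section~\ref{sec:est} collects the estimation theory that we need. Section~\ref{sec:model} introduces the critical theory and, as a benchmark, completes the control-field strategy of Ref.~\cite{source}. We derive the precision limits in Sec.~\ref{sec:limits}, construct the readout in Sec.~\ref{sec:readout}, and treat joint estimation in Sec.~\ref{sec:multi}. Integrals and error estimates are given in the appendices.

\section{Parameter Estimation}\label{sec:est}

A measurement with outcome probabilities $p_x(T,K)$ has the Fisher matrix $F_{\theta\theta'}=\sum_x\partial_\theta p_x\,\partial_{\theta'}p_x/p_x$, with $\theta,\theta'\in\{T,K\}$. Its inverse is the Cram\'er-Rao bound on the covariance per run, which is attained in the limit of many runs. The single-parameter and multiparameter signal-to-noise ratios are
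\begin{equation}
\mathcal R_{SP}(\theta)=\theta^2F_{\theta\theta}\;,\qquad
\mathcal R_{MP}(\theta,\theta)=\theta^2/[F^{-1}]_{\theta\theta}\le\mathcal R_{SP}(\theta)\;.
\end{equation}
Replacing $F$ by the QFI matrix $\mathcal H$ gives the QSNRs $\mathcal Q_{SP}$ and $\mathcal Q_{MP}$ of Ref.~\cite{source}. As there, estimation is local, so the measurement may be designed for a working point $(T_0,K_0)$.

For one parameter, the Fisher information of any measurement built from a given algebra of operators is at most~\cite{bc}
\begin{equation}\label{eq:var}
\mathcal H=\sup_X\,(\partial\av{X})^2/\Var X\;,
\end{equation}
where $X$ runs over the Hermitian elements of the algebra. Measuring the optimal $X$, the symmetric logarithmic derivative (SLD), attains the bound.

We need Eq.~\eqref{eq:var} for Gaussian states of Majorana fermions, $\{\chi_j,\chi_l\}=\delta_{jl}$, with covariance $M_{jl}=i\av{[\chi_j,\chi_l]}$. For finitely many modes the SLD is, up to a constant, a bilinear $X=\frac i2\sum k_{jl}\chi_j\chi_l$ with $k$ real and antisymmetric~\cite{banchi,carollo}. In an eigenbasis of $iM$, with eigenvalues $\mu_m$, Wick's theorem gives
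\begin{equation}\label{eq:wick}
\partial\av X=\tfrac14\sum_{mn}k_{mn}^*(\partial M)_{mn}\;,\qquad
\Var X=\tfrac18\sum_{mn}|k_{mn}|^2(1-\mu_m\mu_n)\;.
\end{equation}
Maximizing over $k$ yields the known formula
\begin{equation}\label{eq:gauss}
\mathcal H=\frac12\sum_{mn}\frac{|(\partial M)_{mn}|^2}{1-\mu_m\mu_n}\;.
\end{equation}
If there are infinitely many modes and $\partial M$ is a Hilbert-Schmidt operator, both expressions in Eq.~\eqref{eq:wick} are continuous in the Hilbert-Schmidt norm of $k$. Equation~\eqref{eq:gauss}, with integrals in place of sums, is then the supremum of the QFI over finite sets of modes drawn from any dense subspace.

\section{Physical System and Model}\label{sec:model}

The 2IK model describes two spin-$\frac12$ impurities, each coupled to its own infinite metallic lead:
\begin{equation}
H_{\rm 2IK}=H_{\rm leads}+J(\vec S_L\cdot\vec s_L+\vec S_R\cdot\vec s_R)+KO\;,\qquad O=\vec S_L\cdot\vec S_R\;.
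\end{equation}
The impurities form the probe, and the whole system starts in thermal equilibrium. We set $\hbar=k_B=1$, write $\delta K=K-K_c$ and $\mathcal C=\av O$, and denote the critical value of $\mathcal C$ by $\mathcal C^*$.

\subsection{Critical theory}

We use one established result about this model~\cite{alj,gan,smf,ms}. At energies far below $T_K$ and for $|\delta K|\ll T_K$, it is described by eight free chiral Majorana fields and a local Majorana fermion $a$. The operator $O$ couples $a$ to one of the fields, $\eta$:
\begin{equation}\label{eq:H}
H=H_0+i\lambda\,\eta(0)\,a\;,\qquad O-\mathcal C^*=i\kappa\,\eta(0)\,a\;,\qquad\lambda=\kappa\,\delta K\;.
\end{equation}
Here $H_0=-\frac i2\int\eta\,\partial_x\eta\,dx$, $\{\eta(x),\eta(y)\}=\delta(x-y)$ and $a^2=\frac12$. The other seven fields decouple. All results below refer to this scaling theory, in which irrelevant operators are dropped. We define
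\begin{equation}
\kappa^2=4\pi c/T_K\;,\qquad\Delta=\lambda^2/2=2\pi T^*\;,\qquad\gamma=T^*/T\;.
\end{equation}
The scaling limit is $T/T_K\to0$ at fixed $\gamma$.

To check the normalization, note that the $\lambda$-dependent free energy is $\mathcal F=-T\sum_{n\ge0}\ln(1+\Delta/\omega_n)$, with $\omega_n=(2n+1)\pi T$ cut off at $2\pi\Lambda$. In terms of the digamma function $\psi$,
\begin{equation}\label{eq:ell}
\partial\mathcal F/\partial T^*=\ell\equiv\ln(T/\Lambda)+\psi(\tfrac12+\gamma)\;.
\end{equation}
Hence $\mathcal C-\mathcal C^*=2c\,\delta K\,\ell/T_K$. This is the expression that Ref.~\cite{source} verified against the numerical renormalization group, so our $c$ is the same as theirs.

The equations of motion are $\dot a=-\lambda\eta(0)$ and $(\partial_t+\partial_x)\eta=\lambda\delta(x)a$. Let $\xi(t)=\eta(0^-,t)$ be the field arriving at the impurities. The field jumps by $\lambda a$ at the origin, so
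\begin{equation}\label{eq:eom}
\eta(0,t)=\xi(t)+\tfrac12\lambda a(t)\;,\qquad\dot a=-\tfrac12\lambda^2a-\lambda\,\xi(t)\;.
\end{equation}
These input-output relations also hold for time-dependent $\lambda$.

For a real function $u$ we write $\xi(u)=\int u(t)\xi(t)\,dt$, and we denote the $L^2$ inner product by $(\cdot,\cdot)$. In equilibrium $\xi$ is a free thermal field, with
\begin{equation}\label{eq:M}
i\av{[\xi(u),\xi(u')]}=(u,Mu')\;,\qquad M(t,t')={\rm P}\,\frac{T}{\sinh\pi T(t-t')}\;.
\end{equation}
In frequency space $M$ is multiplication by $i\tanh(\omega/2T)$. We take $\lambda>0$, since $a\to-a$ reverses its sign. The stationary solution of Eq.~\eqref{eq:eom} at $t=0$ is
\begin{equation}\label{eq:v}
a=-\xi(v)\;,\qquad v(t)=\sqrt{2\Delta}\,e^{\Delta t}\,\Theta(-t)\;.
\end{equation}
The local Majorana is therefore correlated with the field that has yet to arrive. For $t>0$,
\begin{equation}\label{eq:h}
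h(t)\equiv2i\av{a\,\xi(t)}=(Mv)(t)=2\lambda T\sum_{n\ge0}\frac{e^{-\omega_nt}}{\omega_n+\Delta}\;.
\end{equation}
An instantaneous measurement of $O$ sees only the logarithmic singularity of $h$ at $t\to0$. Most of the norm of $h$ lies at times much longer than $1/T_K$, and our readout will collect that part.

\subsection{Instantaneous measurements with a control field}\label{sec:static}

We first find what a control field achieves near criticality. In the left-right symmetric model, the relevant magnetic perturbation is the staggered field $B(S_L^z-S_R^z)$~\cite{alj,smf}, which we use in place of the uniform field of Ref.~\cite{source}. It couples $a$ to a second Majorana field. A rotation of the two fields restores Eq.~\eqref{eq:H}, with $T^*=(c\,\delta K^2+c_BB^2)/T_K$ and $c_B$ a constant~\cite{smf}. Equation~\eqref{eq:ell} then gives
\begin{equation}
\mathcal C-\mathcal C^*=2c\,\delta K\,\ell/T_K\;,\qquad\mathcal M_s\equiv\av{S_L^z-S_R^z}=2c_BB\,\ell/T_K\;.
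\end{equation}
No other probe observable responds at this order. The remaining spin-1 operators have zero mean by symmetry, and the spin-2 operators have no relevant component.

The correlator fixes the singlet and triplet populations, $\frac14-\mathcal C$ and $\frac14+\frac13\mathcal C$. The coherence between the singlet and the $S^z=0$ triplet is $\mathcal M_s/2$. To leading order, the QFI matrix of the reduced state is therefore
\begin{equation}
\mathcal H^{\rm probe}_{\theta\theta'}=\frac{\partial_\theta\mathcal C\,\partial_{\theta'}\mathcal C}{(\frac14-\mathcal C^*)(\frac34+\mathcal C^*)}
+\frac{\partial_\theta\mathcal M_s\,\partial_{\theta'}\mathcal M_s}{\frac12-\frac23\mathcal C^*}\;.
\end{equation}
The Jacobian $\partial(\mathcal C,\mathcal M_s)/\partial(K,T)=4cc_BB\,\ell\,\partial_T\ell/T_K^2$ is nonzero, so the field does remove the singularity. However, $T\partial_T\ell=1-\gamma\psi'(\frac12+\gamma)$, and both $\gamma\psi'$ and $\gamma(1-\gamma\psi')^2$ are bounded. Thus, with or without the field,
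\begin{equation}\label{eq:static}
\mathcal Q_{MP}(K,K)\le\mathcal Q_{SP}(K)=\mathcal O(\ell^2)\;,\qquad
\mathcal Q_{MP}(T,T)\le\mathcal Q_{SP}(T)=\mathcal O(T/T_K)\;.
\end{equation}
These are the benchmarks for what follows.

\section{Precision limits: exact results near criticality}\label{sec:limits}

\subsection{Information accessible through the probe}

Let an apparatus, initially uncorrelated with the system, be coupled to the impurities from $t=0$. In the scaling theory it acts on $a$ and on the fields at $x=0$. It may be adaptive and may run for any length of time. Its outcome probabilities depend on $K$ in two ways: through the initial state, and through the evolution during the readout. We speak of an \emph{equilibrium readout} if the second dependence vanishes to first order at the working point. The instantaneous measurements of Ref.~\cite{source} are of this kind. Schemes that imprint $K$ on a meter dynamically use a different resource, and we do not bound them.

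The fields are chiral, so whatever passed the origin before $t=0$ never returns. Every readout is thus a measurement on $a$, on $\xi(t)$ with $t>0$, and on the seven other incoming fields. The latter add a decoupled, $K$-independent block to the covariance and do not contribute to Eq.~\eqref{eq:gauss}. Every equilibrium readout therefore obeys
\begin{equation}\label{eq:causal}
F_{KK}\le\mathcal H^{\rm in}\;,
\end{equation}
where $\mathcal H^{\rm in}$ is the QFI for $K$ of the Gaussian state of $a$ and $\xi(t>0)$. The covariance of this state depends on $K$ only through $h$.

At the critical point $h=0$, so $a$ is an eigenmode with $\mu=0$, and Eq.~\eqref{eq:gauss} reduces to $\|\partial_Kh\|^2$. From Eq.~\eqref{eq:h}, $\partial_\lambda h=\pi^{-1}\ln\coth(\pi Tt/2)$. Using $\int_0^\infty\ln^2\coth(y/2)\,dy=\frac72\zeta(3)$, we obtain
\begin{equation}\label{eq:Hin0}
\mathcal H^{\rm in}(K_c)=\kappa^2\,\frac{7\zeta(3)}{2\pi^3T}=\frac{14\,\zeta(3)}{\pi^2}\,\frac{c}{T\,T_K}\;.
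\end{equation}

Away from the critical point, Eq.~\eqref{eq:v} identifies the accessible modes with $\mathfrak h=\mathbb Rv\oplus L^2(0,\infty)$. Their covariance is the compression of $M$ to $\mathfrak h$, and its derivative is the compression of $|M\partial_\lambda v)(v|-|v)(M\partial_\lambda v|$. Both simplify under the scattering operator $S$, which multiplies $\hat u(\omega)=\int u(t)e^{i\omega t}dt$ by
\begin{equation}
S(\omega)=\frac{\Delta+i\omega}{\Delta-i\omega}\;.
\end{equation}
This operator is orthogonal and commutes with $M$. The functions $S^nv$, $n\in\mathbb Z$, form the Laguerre basis of $L^2(\mathbb R)$, and those with $n\ge1$ span $L^2(0,\infty)$. Hence $S\mathfrak h=L^2(0,\infty)$. From $\hat v=\sqrt{2\Delta}/(\Delta+i\omega)$ we also find
\begin{equation}
Sv=\bar v\;,\qquad S\,\partial_\lambda v=-v/\lambda\;,\qquad\text{where }\bar v(t)=v(-t)\;.
\end{equation}
After applying $S$, the covariance becomes the compression $M_+$ of $M$ to $t>0$, and its derivative becomes
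\begin{equation}\label{eq:dM}
\lambda^{-1}\big[\,|\bar v)(h|-|h)(\bar v|\,\big]\;.
\end{equation}
The operator $M_+$ is diagonalized by a Mellin transform (Appendix~\ref{app:half}). Equation~\eqref{eq:gauss} then gives
\begin{equation}\label{eq:A}
\mathcal H^{\rm in}=\frac{\mathcal A(\gamma)}{\delta K^2}\;,\qquad
\mathcal A(\gamma)=\frac{\gamma^2}{2}\iint_{\mathbb R^2}ds\,ds'\;\frac{r(s)\,r(s')\,|q(s)-q(s')^*|^2}{\cosh\pi(s-s')}\;,
\end{equation}
with
\begin{equation}
r(s)=\frac{|\Gamma(\gamma+is)|^2}{\Gamma(\gamma+\frac12)^2}\;,\qquad
q(s)=\frac{\sech\pi s}{(\gamma-is)\,r(s)}\;.
\end{equation}
In the Fermi liquid regime $T\ll T^*$, this tends to $\mathcal A(\infty)=2/\pi-1/2\simeq0.137$.

\subsection{Information in the entire system}

For comparison, Eq.~\eqref{eq:gauss} also gives the QFI of the full thermal state (Appendix~\ref{app:full}):
\begin{equation}\label{eq:G}
\mathcal H^{\rm full}=\frac{\mathcal G(\gamma)}{\delta K^2}\;,\qquad
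\mathcal G(\gamma)=\frac{\gamma^2}{2\pi^2}\iint_{\mathbb R^2}ds\,ds'\;\frac{(s+s')^2\,W(s,s')}{(s^2+\gamma^2)(s'^2+\gamma^2)}\;,
\end{equation}
where $W(s,s')=(\tanh\pi s-\tanh\pi s')\tanh[\pi(s-s')]/(s-s')^2$. Its limits are $\mathcal G\simeq28\zeta(3)\gamma/\pi^2$ for $\gamma\to0$ and $\mathcal G(\infty)=2/\pi^2$. The accessible fraction of the information is thus universal:
\begin{equation}\label{eq:fraction}
\frac{\mathcal H^{\rm in}}{\mathcal H^{\rm full}}=\frac12\quad(K=K_c)\;,\qquad\qquad
\frac{\mathcal H^{\rm in}}{\mathcal H^{\rm full}}\to\pi-\frac{\pi^2}{4}\simeq0.674\quad(T\ll T^*)\;.
\end{equation}
The powers of $T$ and $\delta K$ in $\mathcal H^{\rm full}$ are those expected from scaling~\cite{venuti}. It remains to show that an apparatus touching only the probe can reach $\mathcal H^{\rm in}$.

\section{Optimal readout}\label{sec:readout}

\subsection{Storing Majorana modes in qubits}

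The optimal observables involve $a$ together with extended modes of the leads, and neither can be addressed directly. We transfer them to a register of $n$ ancilla qubits, each prepared in the state $\sigma^x=+1$. Define the $2n+1$ mutually anticommuting Pauli strings
\begin{equation}
\Sigma_0=\sigma^x_1\cdots\sigma^x_n\;,\qquad
\Sigma_{2k-1}=\sigma_1^x\cdots\sigma^x_{k-1}\sigma^z_k\;,\qquad
\Sigma_{2k}=\sigma_1^x\cdots\sigma^x_{k-1}\sigma^y_k\;.
\end{equation}
During the readout we add $[K_c-K_0+g(t)\Sigma_j](O-\mathcal C^*)$ to the Hamiltonian, driving one string $\Sigma_j$ at a time. This is a known, qubit-dependent shift of the exchange coupling, and it preserves spin SU(2) symmetry. Only one qubit has to touch the probe, because Clifford gates on the register map any $\Sigma_j$ to $\sigma_1^z$.

Now introduce $b_j=\Sigma_ja$. These operators satisfy $\{b_j,b_l\}=\delta_{jl}$ and anticommute with $\eta$, so they are Majorana fermions. For $n=1$ this is the familiar Majorana representation of a spin~\cite{shnirman}, with the Kondo Majorana as the auxiliary fermion. The product of all the $b_j$ is proportional to $a$, so the $b_j$ generate both $a$ and the register operators. With $f=\kappa g$ and $\epsilon=\kappa(K-K_0)$, the Hamiltonian becomes
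\begin{equation}\label{eq:Hread}
H(t)=H_0+if(t)\,\eta(0)\,b_j+i\epsilon\,\eta(0)\,a\;.
\end{equation}

Two properties make this useful. First, $2b_jb_l=\Sigma_j\Sigma_l$, so every even function of the $b_j$ can be measured on the register alone. Second, $\Sigma_0=1$ initially, so $b_0$ has exactly the same correlations with $\xi$ as $a$ has. The other $b_j$ start in uncorrelated pairs, with $2ib_{2k-1}b_{2k}=\sigma^x_k=1$.

Consider the working point, $\epsilon=0$. While $\Sigma_j$ is driven, every $b_l$ with $l\ne j$ is conserved, and $b_j$ obeys Eq.~\eqref{eq:eom} with $\lambda\to f(t)$. Let $u$ be a bounded normalized mode on $[t_1,t_2]$ and let $0<w<1$. Choose
\begin{equation}\label{eq:pulse}
f(t)=-\frac{\sqrt{1-w^2}\;u(t)}{\sqrt{\nu(t)}}\;,\qquad\nu(t)=w^2+(1-w^2)\int_{t_1}^tu^2\,dt'\;.
\end{equation}
Then $f^2=\dot\nu/\nu$, so $\exp(-\frac12\int_t^{t_2}f^2)=\sqrt{\nu(t)}$. Integrating the equation of motion gives
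\begin{equation}\label{eq:load}
b_j(t_2)=w\,b_j(t_1)+\sqrt{1-w^2}\;\xi(u)\;.
\end{equation}
As $w\to0$, the mode $\xi(u)$ is stored in $b_j$. This pulse shaping is borrowed from photon capture in cavities~\cite{cirac}. Time-dependent transfer between localized and chiral Majoranas was studied in Ref.~\cite{hou}.

We leave $b_0$ alone, so that it keeps the initial $a$, and load modes from consecutive time bins into $b_1,b_3,b_4,\dots,b_{2n}$. A final register measurement then realizes any even measurement on $a$ and these $2n-1$ modes, including their SLD. The backaction of the apparatus is included exactly.

\subsection{Insensitivity to the unknown coupling}

The unknown detuning $\epsilon$ keeps acting during the pulses. To cancel its first-order effect, we never drive or measure $b_2$. We also begin with a short, strong pulse $f_0$ on $b_1$, of duration $t_0$. By Eq.~\eqref{eq:eom}, this gives
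\begin{equation}\label{eq:flush}
b_1(t_0)=w_0\,b_1+\sqrt{1-w_0^2}\;\xi(u_0)\;,\qquad w_0=e^{-f_0^2t_0/2}\;,
\end{equation}
for some normalized mode $u_0$ on $[0,t_0]$. The pulse emits the partner of $b_2$ into the leads.

Let $E_x(\epsilon)$ be the measurement operator for outcome $x$, evolved back to time $t_0$. The unitary $\sqrt2\,b_2$ commutes with $H_0$, with every $i\eta(0)b_j$ for $j\ne2$, and with the final measurement. It anticommutes with $i\eta(0)a$. Conjugation by it therefore maps $E_x(\epsilon)$ to $E_x(-\epsilon)$. It follows that $\partial_\epsilon E_x(0)$ is an even operator that anticommutes with $b_2$, so each of its terms contains $b_2$:
\begin{equation}
\partial_\epsilon E_x(0)=b_2\,[A+A'\,b_1(t_0)]\;.
\end{equation}
Here $A$ and $A'$ involve only $\xi(t>t_0)$ and the $b_j$ with $j\neq1,2$.

The initial state is invariant under conjugation by $\sigma_1^x$, which reverses the signs of $b_1$ and $b_2$ and fixes all other Majoranas. Terms that contain $b_2$ without the initial $b_1$ thus have zero mean. Inserting Eq.~\eqref{eq:flush}, we find
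\begin{equation}\label{eq:w0}
\av{\partial_\epsilon E_x(0)}=w_0\,\av{b_2A'b_1}\;.
\end{equation}
The first-order effect of $\epsilon$ after $t_0$ is exactly $w_0$ times its value without the initial pulse. Its effect before $t_0$ is small because the pulse is short. Appendix~\ref{app:error} shows that both vanish in the scaling limit, while all rates $f^2$ stay far below $T_K$.

In that limit the protocol is an equilibrium readout. Step functions are dense in $L^2(0,\infty)$, so by the remark after Eq.~\eqref{eq:gauss} its Fisher information approaches $\mathcal H^{\rm in}$ as $w\to0$ and the bins are refined and extended. The bound~\eqref{eq:causal} is therefore tight for every $\gamma$.

\subsection{A single ancilla qubit}

For $n=1$ the protocol is a Ramsey sequence with a shaped coupling: prepare $\sigma^x=1$, couple through $\sigma^z$, and measure $\sigma^y=2ib_0b_1$. This realizes the two-valued observable $Z_u=2ia\,\xi(u)$, whose mean is $(u,h)$. Its Fisher matrix is
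\begin{equation}\label{eq:FZ}
F^Z_{\theta\theta'}=\frac{(u,\partial_\theta h)(u,\partial_{\theta'}h)}{1-(u,h)^2}\;.
\end{equation}
For normalized $u$, the denominator is the quadratic form of $1-|h)(h|$. The best mode for $K$ is therefore $u\propto[1-|h)(h|]^{-1}\partial_Kh$, which bounded modes approximate arbitrarily well. It gives
\begin{equation}
F^Z_{KK}=\|\partial_Kh\|^2+\frac{(h,\partial_Kh)^2}{1-\|h\|^2}\;.
\end{equation}
At the critical point this equals $\mathcal H^{\rm in}$. A single qubit is then optimal, with $u(t)\propto\ln\coth(\pi Tt/2)$.

For general detuning, Appendix~\ref{app:half} shows that
\begin{equation}\label{eq:overlaps}
\|h\|^2=\frac12-\frac{\psi'}{\pi^2}\;,\qquad(\bar v,h)=\frac{2\gamma\psi'}{\pi}\;,
\end{equation}
where the polygamma functions are evaluated at $\frac12+\gamma$. The squared Hilbert-Schmidt norm of the operator~\eqref{eq:dM} is $2\|\partial_\lambda h\|^2$, so $\lambda^2\|\partial_\lambda h\|^2=\|h\|^2-(\bar v,h)^2$. Differentiating $\|h\|^2$ gives $\lambda(h,\partial_\lambda h)=-\gamma\psi''/\pi^2$. We arrive at the closed form
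\begin{equation}\label{eq:S}
F^Z_{KK}=\frac{\mathcal S(\gamma)}{\delta K^2}\;,\qquad
\mathcal S(\gamma)=\frac12-\frac{\psi'+4\gamma^2\psi'^2}{\pi^2}+\frac{2\gamma^2\psi''^2}{\pi^2(\pi^2+2\psi')}\;.
\end{equation}
For $\gamma\to0$ we have $\mathcal S\simeq14\zeta(3)\gamma/\pi^2$, in agreement with Eq.~\eqref{eq:Hin0}. In the opposite limit, $\mathcal S(\infty)=\frac12-4/\pi^2$.

The function $h$ is unbounded and hence not proportional to $\bar v$, so $\mathcal S>0$. The ratio $\mathcal S/\mathcal G$ is thus continuous and positive, with limits $\frac12$ and $\pi^2/4-2\simeq0.467$. One qubit therefore recovers at least a fixed fraction of the QFI of the entire system, throughout the crossover.

\section{Multiparameter estimation}\label{sec:multi}

The matrix~\eqref{eq:FZ} has rank one, like the QFI matrix of the reduced state. But the register can also store pairs of incoming modes, and by Eq.~\eqref{eq:M} their correlations depend on $T$ and not on $K$. This gives a Ramsey thermometer, in the spirit of Ref.~\cite{mitchison}, that is blind to the unknown coupling.

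Take $u_\pm(t)=\sqrt{2\Omega}\,e^{-\Omega|t-t_c|}\,\Theta[\pm(t-t_c)]$, with a known rate $\Omega$ and a late time $t_c$. Their tails can be cut off with exponentially small error. We store both modes and measure $Y=2i\xi(u_+)\xi(u_-)$. They are translates of $\bar v$ and $v$ with $\Delta\to\Omega$, so Eq.~\eqref{eq:overlaps} gives
\begin{equation}
\av Y=\frac{2z}{\pi}\,\psi'(\tfrac12+z)\;,\qquad z=\frac{\Omega}{2\pi T}\;.
\end{equation}
The choice $\Omega=\pi T_0$ gives $\av Y=\pi/6$ and $T\partial_T\av Y=-[\pi^2/6-\zeta(3)]/\pi$. The thermometric signal-to-noise ratio is then
\begin{equation}
R_0=\frac{(T\partial_T\av Y)^2}{1-\av Y^2}=\frac{[\pi^2-6\zeta(3)]^2}{\pi^2(36-\pi^2)}\simeq0.0274\;,
\end{equation}
independent of $T$ and $\delta K$.

In a single run, we now perform a readout for $K$, with Fisher matrix $F'$, followed by $N$ thermometers. They are even functions of disjoint sets of Majoranas, so they commute and can be measured together. The covariance between different blocks, and its derivatives, decay exponentially with their separation, at rate $\pi T$. For well separated blocks the outcomes are therefore independent, and the Fisher matrices add:
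\begin{equation}
F_{KK}=F'_{KK}\;,\qquad F_{KT}=F'_{KT}\;,\qquad F_{TT}=F'_{TT}+NR_0/T^2\;.
\end{equation}
This matrix is invertible for every $N\ge1$. Since $F_{KT}'^2\le F'_{KK}F'_{TT}$,
\begin{equation}\label{eq:joint}
\mathcal R_{MP}(K,K)\ge K^2F'_{KK}\,\frac{NR_0}{NR_0+T^2F'_{TT}}\;,\qquad
\mathcal R_{MP}(T,T)\ge NR_0\;.
\end{equation}

For any fixed readout $F'_{TT}$ is finite, so the penalty factor tends to one as $N$ grows. By Sec.~\ref{sec:readout}, $F'_{KK}$ can be brought arbitrarily close to $\mathcal H^{\rm in}$. Together with the upper bound~\eqref{eq:causal}, this proves our main result:
\begin{equation}\label{eq:result}
\sup_{\text{equilibrium readouts}}\mathcal R_{MP}(K,K)=K^2\,\mathcal H^{\rm in}=\frac{K^2}{\delta K^2}\,\mathcal A(T^*/T)\;.
\end{equation}
At $\delta K=0$ the right-hand side is replaced by Eq.~\eqref{eq:main}. The optimum is the same whether or not $T$ is known.

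A small register already has the optimal scaling. Take $F'=F^Z$, which requires $N+1$ qubits in total. Appendix~\ref{app:half} shows that $T^2F^Z_{TT}\le\frac14$, and $1/(4R_0)<10$. For every $\gamma$ we thus obtain
\begin{equation}
\mathcal R_{MP}(K,K)\ge\frac{N}{N+10}\,\frac{K^2}{\delta K^2}\,\mathcal S(\gamma)\;,\qquad
\mathcal R_{MP}(T,T)\ge0.027\,N\;.
\end{equation}
At the critical point $h=0$ for all $T$, so $F^Z_{TT}=0$ and Eq.~\eqref{eq:joint} carries no penalty. Two qubits then attain Eq.~\eqref{eq:main} and measure $T$ in the same run.

Table~\ref{tab} compares these results with instantaneous measurements. As an illustration, take the values reported in Ref.~\cite{source} for $J=1$: $K_c\simeq0.618$, $T_K\simeq0.362$, $c\simeq0.035$ and $\mathcal C^*\simeq-0.385$, with $\Lambda=1$. Equation~\eqref{eq:main} then reads $0.17\,T_K/T$. At $T=10^{-4}T_K$ this is about $1.7\times10^3$, with $T$ unknown. The formula of Ref.~\cite{source} gives about $9$ at the same point, with $T$ known.

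\begin{table}[h]
\caption{Multiparameter signal-to-noise ratios per equilibrium preparation, for $T^*\lesssim T\ll T_K$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Readout & Coupling $K$ & Temperature $T$\\ \hline
Instantaneous, no field (Ref.~\cite{source}) & $0$ & $0$\\
Instantaneous, control field [Eq.~\eqref{eq:static}] & $\mathcal O(\ln^2(T_K/T))$ & $\mathcal O(T/T_K)$\\
Time-resolved, $N+1$ qubits, no field & $\propto T_K/T$ & $\ge0.027\,N$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusions and Discussions}

The logarithmic sensitivity and the singular QFI matrix of the critical 2IK probe both result from measuring at a single instant. Most of the accessible information about $K$ lies in correlations between the impurity Majorana and electrons that have not yet reached it. We computed this information exactly and showed that ancilla qubits coupled to $\vec S_L\cdot\vec S_R$ can collect all of it, while measuring the temperature in the same run. At criticality, no measurement on the thermal state of the entire system can improve on the result by more than a factor of two.

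Our results concern the scaling theory~\eqref{eq:H}, and we have not computed the corrections from irrelevant operators at finite $T/T_K$. As in Ref.~\cite{source}, the constants $K_c$, $T_K$, $c$ and $\mathcal C^*$ are taken as known, and precision is counted per equilibrium preparation. We make no claim of optimality per unit time. The readout also requires more than an instantaneous measurement does: control of the exchange coupling, and ancillas that stay coherent for a time of order $1/T$ per block. A qubit-dependent shift of an exchange splitting has been realized in capacitively coupled double quantum dots~\cite{shulman}, though not in the Kondo regime.

The bounds and the readout rely only on Eq.~\eqref{eq:H}. The same Hamiltonian describes the two-channel Kondo model in a weak field on the impurity~\cite{smf}, so they apply equally to the joint estimation of field and temperature in that system.

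\appendix

\section{Thermal covariance on the half line}\label{app:half}

We use the standard diagonalization of a chiral fermion restricted to a region~\cite{casini}. The substitution $x=e^{2\pi Tt}-1$, with $\tilde u(x)\sqrt{dx}=u(t)\sqrt{dt}$, is unitary and turns the kernel~\eqref{eq:M} into $1/[\pi(x-x')]$. It maps $\bar v$ to $\sqrt{2\gamma}\,(1+x)^{-\gamma-1/2}$ on $x>0$, and $v$ to $\sqrt{2\gamma}\,(1+x)^{\gamma-1/2}$ on $-1<x<0$. For $x,y>0$,
\begin{equation}
{\rm P}\!\int_0^\infty\frac{x'^{-1/2+is}\,dx'}{\pi(x-x')}=-i\tanh(\pi s)\,x^{-1/2+is}\;,\qquad
\int_0^\infty\frac{x^{-1/2-is}\,dx}{\pi(x+y)}=\sech(\pi s)\,y^{-1/2-is}\;.
\end{equation}
By the first identity, the Mellin basis $\phi_s=x^{-1/2+is}/\sqrt{2\pi}$ diagonalizes $iM_+$, with $\mu(s)=\tanh\pi s$. The second identity, together with $h=Mv$ and Euler's beta integral, gives
\begin{equation}
(\phi_s,\bar v)=\sqrt{\frac\gamma\pi}\,\frac{\Gamma(\frac12-is)\,\Gamma(\gamma+is)}{\Gamma(\gamma+\frac12)}\;,\qquad
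(\phi_s,h)=\sqrt{\frac\gamma\pi}\,\frac{\Gamma(\frac12-is)\,\Gamma(\gamma+\frac12)}{\cosh(\pi s)\,\Gamma(\gamma+1-is)}\;.
\end{equation}
Hence $|(\phi_s,\bar v)|^2=\gamma\,r(s)\sech\pi s$ and $(\phi_s,h)=q(s)(\phi_s,\bar v)$. The squared matrix elements of the operator~\eqref{eq:dM} are
\begin{equation}
\lambda^{-2}\gamma^2\,r(s)r(s')\,\sech(\pi s)\sech(\pi s')\,|q(s)-q(s')^*|^2\;.
\end{equation}
We divide by $1-\mu(s)\mu(s')=\cosh[\pi(s-s')]\sech(\pi s)\sech(\pi s')$ and use $\kappa^2/\lambda^2=1/\delta K^2$. This yields Eq.~\eqref{eq:A}.

As $\gamma\to\infty$, $\gamma r\to1$ and $q\to\sech\pi s$. The product formula for $|\Gamma|^2$ gives $1\le r(0)/r(s)\le\cosh\pi s$ for $\gamma\ge\frac12$, which justifies taking the limit under the integral. The Fourier transform of $\sech\pi s$ is $\sech(k/2)$, so
\begin{equation}
\mathcal A(\infty)=\int\sech^2(\pi s)\,ds-\int\frac{dk}{2\pi}\sech^3(k/2)=\frac2\pi-\frac12\;.
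\end{equation}

We next derive Eq.~\eqref{eq:overlaps}. The series~\eqref{eq:h} gives $(\bar v,h)=4\Delta T\sum_n(\omega_n+\Delta)^{-2}=2\gamma\psi'/\pi$. Because $M$ is antisymmetric and commutes with $S$, the coefficients $(S^nv,Mv)$ are odd in $n$. Exactly half of the squared norm of $Mv$ therefore lies at $t>0$:
\begin{equation}
\|h\|^2=\tfrac12\|Mv\|^2=\frac12\int\frac{ds}{\pi}\,\frac{\gamma\tanh^2\pi s}{s^2+\gamma^2}=\frac12-\frac{\psi'(\frac12+\gamma)}{\pi^2}\;.
\end{equation}
The last step is Poisson's integral formula applied to ${\rm Re}\,\psi'(\frac12+is)=\frac{\pi^2}{2}\sech^2\pi s$.

The same halving argument applies to $T\partial_TM$ at fixed $\Delta$. Its norm is $\max_yy\sech^2y\le\frac12$, so $\|T\partial_Th\|^2\le\frac18$. Since $\|h\|^2\le\frac12$, Eq.~\eqref{eq:FZ} gives $T^2F^Z_{TT}\le\frac14$.

\section{QFI of the full thermal state}\label{app:full}

The single-particle eigenmodes of Eq.~\eqref{eq:H} are scattering states, with $\mu=\tanh(\omega/2T)$ and measure $d\omega/2\pi$. By Eq.~\eqref{eq:eom}, their amplitudes on $a$ and $\eta(0)$ are $-\lambda/(\Delta-i\omega)$ and $-i\omega/(\Delta-i\omega)$. The single-particle matrix elements $V$ of $\partial_\lambda H=i\eta(0)a$, and first-order perturbation theory for the covariance, then give
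\begin{equation}
|V(\omega,\omega')|^2=\frac{\lambda^2(\omega+\omega')^2}{(\omega^2+\Delta^2)(\omega'^2+\Delta^2)}\;,\qquad
|\partial_\lambda M(\omega,\omega')|=|V(\omega,\omega')|\,\frac{\mu-\mu'}{\omega-\omega'}\;.
\end{equation}
We insert this in Eq.~\eqref{eq:gauss}, use $(\mu-\mu')/(1-\mu\mu')=\tanh[(\omega-\omega')/2T]$, and set $\omega=2\pi Ts$. The result is Eq.~\eqref{eq:G}.

The function $W$ is smooth, positive and bounded by a multiple of $(1+s^2+s'^2)^{-1}$. For $\gamma\to0$, expand $(s+s')^2$. The cross term contributes $\mathcal O(\gamma^2\ln^2\gamma)$. In the other two terms $\gamma/(s^2+\gamma^2)\to\pi\delta(s)$ for one of the variables, so
\begin{equation}
\frac{\mathcal G}{\gamma}\to\frac1\pi\int\frac{\tanh^2\pi s}{s^2}\,ds=\frac{28\,\zeta(3)}{\pi^2}\;.
\end{equation}
For $\gamma\to\infty$, only $ss'<0$ contributes. Setting $|s|=\gamma\tan\alpha$, $|s'|=\gamma\tan\beta$ and then $\varphi=\alpha+\beta$,
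\begin{equation}
\mathcal G(\infty)=\frac2{\pi^2}\iint_{[0,\pi/2]^2}\frac{\sin^2(\alpha-\beta)}{\sin^2(\alpha+\beta)}\,d\alpha\,d\beta
=\frac{2}{\pi^2}\int_0^{\pi/2}\frac{\varphi-\sin\varphi\cos\varphi}{\sin^2\varphi}\,d\varphi=\frac{2}{\pi^2}\;.
\end{equation}

\section{Residual dependence of the readout on $K$}\label{app:error}

Consider a segment of duration $\tau$ in which $\Sigma_j$ is driven, with $|f|\le f_{\max}$. Idle periods are included as $f=0$. The segment contributes $i\av{[G,E_x]}$ to $\partial_\epsilon p_x$, where $G=\int i\eta(0,t)a(t)\,dt$ is evaluated at $\epsilon=0$. Since $\|E_x\|\le1$, this contribution is at most $2\av{G^2}^{1/2}$ in magnitude.

Within the segment $\Sigma_j$ is conserved and $a=\Sigma_jb_j$. Thus $G=\Sigma_jX$ and $G^2=X^2$, with $X=\frac i2\int[\xi(t),b_j(t)]\,dt$. Each $b_j(t)$ is a normalized linear combination of the initial Majoranas, which are in a Gaussian state. The kernel of $X$ therefore has squared Hilbert-Schmidt norm at most $4\tau$, and Eq.~\eqref{eq:wick} gives $\Var X\le\tau$.

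The mean of $X$ has two parts. The part of $b_j(t)$ inherited from the start of the segment contributes at most $\sqrt\tau/2$. The part absorbed during the segment contributes at most $f_{\max}\tau\ln(\Lambda\tau)/2\pi$, because $|M(t,t')|\le1/(\pi|t-t'|)$ and the singularity is cut off at times of order $1/\Lambda$. Altogether,
\begin{equation}\label{eq:Gbound}
\av{G^2}^{1/2}=\mathcal O\big(\sqrt\tau\,[1+f_{\max}\sqrt\tau\,\ln(\Lambda\tau)]\big)\;.
\end{equation}

Now fix $\gamma$, $w$ and the modes in units of $1/T$, and let $T/T_K\to0$ at fixed $\Lambda/T_K$. The dependence on the initial state contributes to $\partial_\lambda p_x$ at order $T^{-1/2}$. For the initial pulse choose $t_0=(TT_K)^{-1/2}$ and $w_0=T/T_K$, so that $f_0^2=2\sqrt{TT_K}\ln(T_K/T)\ll T_K$. We apply Eq.~\eqref{eq:Gbound} to this pulse, and Eqs.~\eqref{eq:w0} and \eqref{eq:Gbound} to the remaining segments. This gives
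\begin{equation}
\sqrt T\,|\partial_\epsilon p_x|=\mathcal O\Big[(T/T_K)^{1/4}\ln^{3/2}(T_K/T)\Big]+\mathcal O\Big[(T/T_K)\ln(T_K/T)\Big]\;\longrightarrow\;0\;.
\end{equation}
Because $|\tanh(\omega/2T)|<1$, the state of finitely many modes has full rank, and the limiting probabilities $p_x$ are positive. The Fisher matrix of the protocol therefore converges to that of the fixed measurement realized at $\epsilon=0$.

\end{document}
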